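# A short proof of the homogenization theorem for energies on 1-rectifiable currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garroni and Vermicelli computed the Γ-limit of periodic line energies on closed 1-rectifiable currents with multiplicity in $\mathbb Z^m$. We give a shorter proof that uses only textbook results. It needs no flat norm, polyhedral approximation, extension operator or decomposition into loops. It applies to every open set, and its recovery sequences preserve boundary values.

## 1. The theorem

A *network* is an $\mathbb R^{m\times n}$-valued measure on $\mathbb R^n$ of the form
$$\mu=\theta\otimes\tau\,\mathcal H^1\llcorner\gamma ,$$
where $\gamma$ is a countably 1-rectifiable Borel set with unit tangent $\tau$, and $\theta:\gamma\to\mathbb Z^m$ is $\mathcal H^1$-integrable. Its mass is $\|\mu\|=\int_\gamma|\theta|\,d\mathcal H^1$. We always discard the set where $\theta=0$, so that $\mathcal H^1(\gamma)\le\|\mu\|<\infty$. The boundary of $\mu$ is the distribution
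$$\langle\partial\mu,f\rangle=\int_\gamma\theta\,(\tau\cdot\nabla f)\,d\mathcal H^1,\qquad f\in C_c^\infty(\mathbb R^n).$$
We call $\mu$ *closed* if $\partial\mu=0$ in $\mathbb R^n$. For an open set $\Omega$, let $\mathcal M(\Omega)$ be the set of networks concentrated on $\Omega$ with $\partial\mu=0$ in $\Omega$. This is the class $\mathcal M^{(m)}_{\rm df}(\Omega)$ of [GV].

We write $b[p,q]$ for the segment from $p$ to $q$ with multiplicity $b$. Its boundary is $b(\delta_q-\delta_p)$. Balls $B_r(x)$ are open, and supports are taken in $\mathbb R^n$.

Let $\psi:\mathbb R^n\times\mathbb Z^m\times S^{n-1}\to[0,\infty)$ be Borel and $\mathbb Z^n$-periodic in the first variable, with
$$c_0|b|\le\psi(y,b,t)\le c_1|b|,\qquad c_0,c_1>0 .$$
For any network put
$$E_\varepsilon(\mu)=\int_\gamma\psi\Big(\frac y\varepsilon,\theta(y),\tau(y)\Big)\,d\mathcal H^1(y).$$

The measure $\mu$ determines $(\theta,\tau)$ only up to a common sign. This notation therefore presupposes, here as in [GV], that $\psi$ is even in $(b,t)$. If it is not, one minimizes over the representations of $\mu$. That replaces $\psi$ by $\min\{\psi(y,b,t),\psi(y,-b,-t)\}$ and affects neither the hypotheses nor the cell problem below.

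Let $Q$ be an open cube with centre $x$, side $T$ and an edge parallel to $t$. The cell problem is
$$\mathfrak m(b,t,Q)=\inf\Big\{E_1(\mu):\ \mu\in\mathcal M(Q),\ \operatorname{supp}\big(\mu-b[x-\tfrac T2t,\,x+\tfrac T2t]\big)\subset Q\Big\}.$$

**Theorem.**

**(a)** *For $b\in\mathbb Z^m$, $t\in S^{n-1}$ and any such cubes $Q_T$ of side $T$, the limit*
$$\psi_{\rm hom}(b,t)=\lim_{T\to\infty}\frac{\mathfrak m(b,t,Q_T)}{T}$$
*exists. It does not depend on the choice of the cubes, and it is Lipschitz in $t$.*

*Let $\Omega\subset\mathbb R^n$ be any open set. For $\mu\in\mathcal M(\Omega)$ put*
$$F_\varepsilon(\mu)=E_\varepsilon(\mu),\qquad F_{\rm hom}(\mu)=\int_\gamma\psi_{\rm hom}(\theta,\tau)\,d\mathcal H^1,$$
*and give both functionals the value $+\infty$ on all other matrix-valued Radon measures on $\Omega$. Then $F_\varepsilon$ Γ-converges to $F_{\rm hom}$ with respect to weak\* convergence. More precisely, for every sequence $\varepsilon_j\to0^+$:*

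**(b)** *If $\mu_j\overset*\rightharpoonup\mu$ in $\Omega$, then $F_{\rm hom}(\mu)\le\liminf_jF_{\varepsilon_j}(\mu_j)$.*

**(c)** *For every $\mu$ there are $\mu_j\overset*\rightharpoonup\mu$ such that $\limsup_jF_{\varepsilon_j}(\mu_j)\le F_{\rm hom}(\mu)$ and each $\mu_j-\mu$ has compact support in $\Omega$.*

Weak\* convergence may be tested against either $C_c(\Omega)$ or $C_0(\Omega)$. We prove (b) for the first notion and (c) for the second.

## 2. Previous work and what is new

For $n=2$ the problem reduces to the homogenization of partitions, due to Ambrosio and Braides [AB]. For $\psi$ independent of $y$ it is the relaxation problem solved by Conti, Garroni and Massaccesi [CGM]. The general result, for bounded Lipschitz $\Omega$, is Theorem 3.3 of Garroni and Vermicelli [GV]. I know of no other proof of it. The later paper [FG] treats a different limit, in which the lattice of multiplicities is rescaled.

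The contribution here is a simpler proof. It differs from [GV] as follows.

| Step | In [GV] | Here |
|---|---|---|
| Effective density | Separate constructions for the cell limit and for a second formula with approximate boundary data | One infimum and one construction (Lemma 1) |
| Boundary values | Equivalence of weak and flat convergence, slicing of the flat norm, and a mass-minimizing filling | Pairing finitely many points on a sphere (Lemma 2) |
| Upper bound | The polyhedral case, then three results of [CGM]: extension across $\partial\Omega$, strong polyhedral approximation (which uses the deformation theorem), and continuity of the energy under deformations | Direct replacement of $\mu$ in finitely many balls |

The main point is that Lemma 2 can also be applied to the blow-ups of $\mu$ itself. It then yields small balls in which, after a small correction on the sphere, $\mu$ has exactly the boundary of a diameter. These balls give both inequalities, and $\mu$ never has to be straightened. As by-products, no assumption on $\Omega$ is needed and (c) holds with compactly supported perturbations.

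Several ideas are borrowed.

- Joining lattice translates by short segments is as in [GV, Proposition 3.4], and correcting boundary values on a slice is as in [GV, Lemma 3.7].
- Bridges and their concatenation come from the theory of self-avoiding walks [HW].
- Differentiating the limit energy measure is the method of Fonseca and Müller [FM].
- Inserting local near-minimizers on a Vitali cover is the idea of the global method of Bouchitté, Fonseca and Mascarenhas [BFM].

No result of these papers is used.

## 3. Standard facts

Networks can be restricted to Borel sets. They can also be added and subtracted, since two rectifiable sets have the same tangent line almost everywhere on their intersection. We have
$$c_0\|\mu\|\le E_\varepsilon(\mu)\le c_1\|\mu\|,$$
and $E_\varepsilon$ is additive on mutually singular networks. The energy $E_1$ is invariant under integer translations.

To *dilate* a network, apply a homothety to $\gamma$ and keep the multiplicities. Dilation about $0$ by the factor $\varepsilon$ turns $\mu$ into a network of $E_\varepsilon$-energy $\varepsilon E_1(\mu)$.

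Besides the basic properties of weak\* convergence, we use the following textbook results. In (R1)–(R3), $\mu=\theta\otimes\tau\,\mathcal H^1\llcorner\gamma$ is a network and "a.e." refers to $\mathcal H^1\llcorner\gamma$.

**(R1) Tangent lines** ([AFP, Theorem 2.83], at Lebesgue points of $\theta\otimes\tau$). For a.e. $x$ we have $\mathcal H^1(\gamma\cap B_r(x))/2r\to1$ as $r\to0$. Moreover, the dilations of $\mu$ about $x$ by factors $k\to\infty$ have locally bounded mass and converge weakly\* to $\theta(x)\otimes\tau(x)\,\mathcal H^1\llcorner(x+\mathbb R\tau(x))$.

**(R2) Differentiation and covering** ([M, Chapter 2], combined with the density in (R1)).

- If $\lambda$ is a finite positive measure, then $D\lambda(x)=\lim_{r\to0}\lambda(\overline B_r(x))/2r$ exists a.e., and $\int_\gamma D\lambda\,d\mathcal H^1\le\lambda(\mathbb R^n)$.
- If $g$ is integrable on $\gamma$, then $\frac1{2r}\int_{\gamma\cap B_r(x)}g\,d\mathcal H^1\to g(x)$ a.e.
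- If a family of closed balls contains arbitrarily small balls centred at a.e. point, then a countable disjoint subfamily covers almost all of $\gamma$.

**(R3) Area formula** ([AFP, Theorem 2.91]). For $u(y)=|y|$ and every Borel function $h$ integrable on $\gamma$,
$$\int_\gamma h\,|\tau\cdot\nabla u|\,d\mathcal H^1=\int_0^\infty\sum_{y\in\gamma,\ |y|=r}h(y)\,dr .$$

**(R4) Closure** ([FF]; [S, Theorem 27.3], applied to each of the $m$ rows). If $\mu_j\in\mathcal M(\Omega)$ have bounded mass and $\mu_j\overset*\rightharpoonup\mu$ in $\Omega$, then $\mu\in\mathcal M(\Omega)$.

Fact (R4) is also used in [GV]. Here it serves only to show that the Γ-limit is $+\infty$ outside $\mathcal M(\Omega)$.

## 4. Bridges and the cell formula

A *$(b,t)$-bridge of span $L>0$* is a compactly supported network $\beta$ such that, for some $p\in\mathbb R^n$,
$$\partial\beta=b(\delta_{p+Lt}-\delta_p),\qquad\operatorname{supp}\beta\subset\{y:\ 0\le(y-p)\cdot t\le L\}.$$
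The slab condition lets us put bridges in a row without overlap. This matters because $\psi$ need not be subadditive in $b$.

Put $\kappa=3\sqrt n\,c_1$ and define
$$\varphi(b,t)=\inf\Big\{\frac{E_1(\beta)+\kappa|b|}{L}:\ L>0,\ \beta\text{ is a }(b,t)\text{-bridge of span }L\Big\}.\tag{1}$$
Long segments show that $0\le\varphi(b,t)\le c_1|b|$. A $(b,t)$-bridge is also a $(-b,-t)$-bridge, so $\varphi$ is even. We shall see that $\varphi=\psi_{\rm hom}$.

The definition gives a lower bound in every ball. Let $\nu$ be a network concentrated on $B_r(x)$, and let $\alpha$ be a network supported on $\partial B_r(x)$. Suppose that $\partial(\nu+\alpha)=b(\delta_{x+rt}-\delta_{x-rt})$. Then $\nu+\alpha$ is a bridge of span $2r$, and its two terms are mutually singular. Applying (1) to its dilation by $1/\varepsilon$ gives
$$E_\varepsilon(\nu)\ge2r\,\varphi(b,t)-c_1\|\alpha\|-\kappa|b|\varepsilon.\tag{2}$$

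The next lemma is the matching upper bound.

**Lemma 1.** *Given $b$, $t$ and $\eta>0$, there is a constant $K$ with the following property. For every ball $B_r(x)$ and every $\varepsilon>0$ there is a network $\nu$ such that $\nu-b[x-rt,x+rt]$ is closed and compactly supported in $B_r(x)$, and*
$$E_\varepsilon(\nu)\le2r\,(\varphi(b,t)+\eta)+K\varepsilon.\tag{3}$$

*Proof.* By dilation we may take $\varepsilon=1$. Choose a bridge $\beta$ from $p$ to $p+Lt$ with
$$E_1(\beta)+\kappa|b|\le L(\varphi(b,t)+\eta).$$
Put $\ell=L+2\sqrt n$. For $k\in\mathbb Z$ choose $p_k\in p+\mathbb Z^n$ within distance $\sqrt n/2$ of $x+k\ell t$. Let $\beta_k$ be the translate of $\beta$ that runs from $p_k$ to $q_k=p_k+Lt$. By periodicity, $E_1(\beta_k)=E_1(\beta)$. Since $|p_{k+1}-q_k-2\sqrt n\,t|\le\sqrt n$, we have
$$(p_{k+1}-q_k)\cdot t>0,\qquad|p_{k+1}-q_k|\le3\sqrt n.\tag{4}$$

Fix $D>1$, independent of $x$, $r$ and $k$, such that $\operatorname{supp}\beta_k$, $p_k$ and $q_k$ lie in $B_{D-1}(x+k\ell t)$. If $r<D$, take $\nu=b[x-rt,x+rt]$, whose energy is at most $2Dc_1|b|$.

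Otherwise let $N=\lfloor(r-D)/\ell\rfloor$. Then $\beta_{-N},\dots,\beta_N$ and their endpoints lie in $B_{r-1}(x)$. Let $\nu$ be the sum of these bridges and of the following polygonal paths, each with multiplicity $b$:

- the initial path $x-rt\to x-(r-1)t\to p_{-N}$;
- the segments $q_k\to p_{k+1}$ for $-N\le k<N$;
- the final path $q_N\to x+(r-1)t\to x+rt$.

The boundaries telescope, so $\nu-b[x-rt,x+rt]$ is closed. It is supported in $\overline B_{r-1}(x)$.

The height $y\cdot t$ increases strictly along each path, and on $\beta_k$ it stays between $p_k\cdot t$ and $q_k\cdot t$. Hence all the pieces are mutually singular. By (4), each middle segment has energy at most $\kappa|b|$. The initial and final paths each have length at most $D+\ell+\sqrt n$. Therefore
$$E_1(\nu)\le(2N+1)L\,(\varphi(b,t)+\eta)+2c_1|b|(D+\ell+\sqrt n).$$
Since $NL\le r$, this proves (3). ∎

**Proof of (a).** Every competitor for $\mathfrak m(b,t,Q)$ is a bridge of span $T$. Conversely, Lemma 1 applied to the ball inscribed in $Q$ gives a competitor. Thus
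$$T\varphi(b,t)-\kappa|b|\ \le\ \mathfrak m(b,t,Q)\ \le\ T(\varphi(b,t)+\eta)+K .$$
So the limit exists, uniformly in the choice of cubes, and $\psi_{\rm hom}=\varphi$. The same bounds hold if competitors may differ from the segment by any closed network supported in $\overline Q$. It therefore does not matter whether the cell is taken open or closed.

It remains to prove continuity in $t$, which is trivial for $n=1$. Let $n\ge2$, and let $\omega$ be the angle between $s,t\in S^{n-1}$. Take $\nu$ from Lemma 1 for $(b,t)$, the ball $B_r(0)$ and $\varepsilon=1$. Let $\alpha$ be the sum of shortest arcs on $\partial B_r(0)$ from $-rs$ to $-rt$ and from $rt$ to $rs$, with multiplicity $b$. Then (2), in the direction $s$, and (3) give
$$2r\varphi(b,s)-2c_1|b|r\omega-\kappa|b|\le2r(\varphi(b,t)+\eta)+K .$$
Divide by $2r$, let $r\to\infty$ and then let $\eta\to0$. By symmetry, $|\varphi(b,s)-\varphi(b,t)|\le c_1|b|\,\omega$. ∎

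In particular $\psi_{\rm hom}$ is Borel, and $F_{\rm hom}$ is well defined and finite on $\mathcal M(\Omega)$.

## 5. Closing a network on a sphere

The energy plays no role in this section.

**Lemma 2.** *Let $\sigma_j\in\mathcal M(B_\rho(x))$ have bounded mass and converge weakly\* to $0$ in $B_\rho(x)$. For almost every $r\in(0,\rho)$ there are a subsequence, depending on $r$, and networks $\alpha_j$ supported on $\partial B_r(x)$ such that, along this subsequence,*
$$\sigma_j\llcorner B_r(x)+\alpha_j\ \text{ is closed},\qquad\|\alpha_j\|\to0 .$$

*Proof.* Take $x=0$. Write $B_r=B_r(0)$, $u(y)=|y|$ and $\sigma_j=\theta_j\otimes\tau_j\,\mathcal H^1\llcorner\gamma_j$. Put
$$N_j(r)=\sum_{y\in\gamma_j\cap\partial B_r}|\theta_j(y)|.$$
By (R3), $\int_0^\rho N_j\,dr\le\|\sigma_j\|$. Since $|\theta_j|\ge1$, the sum has finitely many terms for almost every $r$.

We recall the usual slicing formula: for almost every $r\in(0,\rho)$,
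$$\partial(\sigma_j\llcorner B_r)=\sum_{y\in\gamma_j\cap\partial B_r}\operatorname{sign}(\tau_j(y)\cdot y)\,\theta_j(y)\,\delta_y.\tag{5}$$
To verify it, let $f\in C_c^\infty(\mathbb R^n)$, $w\in C_c^\infty(0,\rho)$ and $W(s)=\int_s^\infty w$. Testing $\partial\sigma_j=0$ with $f\,W(u)$ gives
$$\int_{\gamma_j}W(u)\,\theta_j\,(\tau_j\cdot\nabla f)\,d\mathcal H^1=\int_{\gamma_j}w(u)\,f\,\theta_j\,(\tau_j\cdot\nabla u)\,d\mathcal H^1 .$$
By Fubini's theorem on the left and (R3) on the right, this is (5) tested with $f$ and integrated against $w(r)\,dr$. Letting $w$ vary, and $f$ range over a countable $C^1$-dense set, proves (5).

*Choice of the radius.* Pass to a subsequence along which $|\sigma_j|$ converges weakly\* in $B_\rho$ to a finite measure $\Lambda$. Almost every $r$ has the following three properties:

- formula (5) holds for all $j$;
- $\liminf_jN_j(r)<\infty$, by Fatou's lemma;
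- $\Lambda(\partial B_r)=0$.

Fix such an $r$, and a subsequence along which $N_j(r)$ is bounded. The third property gives $\sigma_j\llcorner B_r\overset*\rightharpoonup0$ in $\mathbb R^n$. Hence $\partial(\sigma_j\llcorner B_r)\to0$ as distributions.

*Pairing the points.* Consider the $i$-th component of (5), where $1\le i\le m$. Its coefficients are integers. They sum to zero, as one sees by testing with a function equal to $1$ near $\overline B_r$. So this component has the form
$$\sum_{k=1}^N(\delta_{q_{jk}}-\delta_{p_{jk}}),\qquad p_{jk},q_{jk}\in\partial B_r .$$
Since $N_j(r)$ is bounded, we can make $N$ independent of $j$ by adding pairs of equal points.

Along a further subsequence, $p_{jk}\to p_k$ and $q_{jk}\to q_k$. The limit distribution is zero, so $\sum_k\delta_{p_k}=\sum_k\delta_{q_k}$. After permuting the $q$'s we therefore have $|p_{jk}-q_{jk}|\to0$ for each $k$.

Join $q_{jk}$ to $p_{jk}$ by a shortest arc on $\partial B_r$, with multiplicity the basis vector $e_i$. If $n=1$, the two points coincide for large $j$ and no arc is needed. Do this for $i=1,\dots,m$ in turn, and let $\alpha_j$ be the sum of all the arcs. ∎

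Now let $\mu=\theta\otimes\tau\,\mathcal H^1\llcorner\gamma\in\mathcal M(\Omega)$ and $x\in\gamma$. Put $b=\theta(x)$ and $t=\tau(x)$. Call a radius $r\in(0,\eta)$ *$\eta$-good at $x$* if $\overline B_r(x)\subset\Omega$ and some network $\alpha$ supported on $\partial B_r(x)$ satisfies
$$\partial\big(\mu\llcorner B_r(x)+\alpha\big)=b(\delta_{x+rt}-\delta_{x-rt}),\qquad\|\alpha\|\le\eta r.\tag{6}$$
An $\eta$-good radius is also $\eta'$-good for every $\eta'>\eta$.

**Corollary 3.** *For $\mathcal H^1$-a.e. $x\in\gamma$ the following holds. For every $\eta>0$ and every Lebesgue null set $Z\subset\mathbb R$, there is an $\eta$-good radius at $x$ outside $Z$.*

*Proof.* Let $x\in\Omega$ be a point where (R1) holds, and translate it to $0$. Let $\mu^k$ be the dilation of $\mu$ by $k\in\mathbb N$. For large $k$, the networks
$$\sigma_k=\mu^k\llcorner B_1(0)-b[-t,t]$$
satisfy the hypotheses of Lemma 2. Choose a radius $s\in(0,1)$ for which its conclusion holds and which lies outside the null set $\bigcup_k kZ$. For large $k$ in the resulting subsequence, $\|\alpha_k\|\le\eta s$. Dilating back by $1/k$ shows that $r=s/k\notin Z$ is $\eta$-good when $k$ is large. ∎

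## 6. The lower bound

**Proof of (b).** We may assume that the lower limit is finite. After passing to a subsequence, it is a limit and all the energies are finite. Then $\mu_j\in\mathcal M(\Omega)$ have bounded mass, so $\mu=\theta\otimes\tau\,\mathcal H^1\llcorner\gamma\in\mathcal M(\Omega)$ by (R4).

Along a further subsequence, the measures $\lambda_j(A)=E_{\varepsilon_j}(\mu_j\llcorner A)$ converge weakly\* in $\Omega$ to a measure $\lambda$, with
$$\lambda(\Omega)\le\lim_jF_{\varepsilon_j}(\mu_j).$$

Fix $x\in\gamma$ at which Corollary 3 holds and $D\lambda(x)$ exists, and put $b=\theta(x)$, $t=\tau(x)$. Let $\eta>0$ be so small that $B_\eta(x)\subset\Omega$. Apply Lemma 2 to $\sigma_j=(\mu_j-\mu)\llcorner B_\eta(x)$, and choose an $\eta$-good radius $r$ outside its exceptional null set.

Write $B=B_r(x)$. Take $\alpha_j$ from Lemma 2 and $\alpha$ from (6). Along the subsequence given by Lemma 2,
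$$\partial(\mu_j\llcorner B+\alpha_j+\alpha)=b(\delta_{x+rt}-\delta_{x-rt}).$$
By (2),
$$\lambda_j(B)\ge2r\varphi(b,t)-c_1(\|\alpha_j\|+\eta r)-\kappa|b|\varepsilon_j .$$
Since $\overline B$ is a compact subset of $\Omega$, we have $\lambda(\overline B)\ge\limsup_j\lambda_j(B)$. Hence
$$\frac{\lambda(\overline B_r(x))}{2r}\ge\varphi(b,t)-\frac{c_1\eta}2 .$$
Letting $\eta\to0$, and with it $r\to0$, gives $D\lambda(x)\ge\varphi(\theta(x),\tau(x))$. By (R2),
$$F_{\rm hom}(\mu)\le\int_\gamma D\lambda\,d\mathcal H^1\le\lambda(\Omega)\le\lim_jF_{\varepsilon_j}(\mu_j).\qquad∎$$

## 7. The upper bound

**Proof of (c).** If $\mu\notin\mathcal M(\Omega)$, take $\mu_j=\mu$. Otherwise write $\mu=\theta\otimes\tau\,\mathcal H^1\llcorner\gamma$, and put $g=\varphi(\theta,\tau)$ and $H=\mathcal H^1(\gamma)$. Fix $\eta\in(0,1)$.

*The balls.* Consider the closed balls $\overline B_r(x)$, $x\in\gamma$, such that $r$ is $\eta$-good at $x$ and
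$$|\mu|(\partial B_r(x))=0,\qquad r\le\mathcal H^1(\gamma\cap B_r(x)),\qquad 2r\,g(x)\le\int_{\gamma\cap B_r(x)}g\,d\mathcal H^1+\eta r .$$
The first condition excludes only countably many radii. For a.e. $x$, the other two hold for all small $r$, by (R1) and (R2). So Corollary 3 provides arbitrarily small such balls centred at a.e. $x\in\gamma$.

By (R2) we can choose finitely many of them, pairwise disjoint, whose interiors $B_i=B_{r_i}(x_i)$ and their union $U$ satisfy
$$|\mu|(\Omega\setminus U)\le\eta,\qquad\sum_ir_i\le H,\qquad\sum_i2r_i\,g(x_i)\le F_{\rm hom}(\mu)+\eta H.\tag{7}$$

*The replacement.* Let $\alpha_i$ be as in (6). Let $\nu_i^\varepsilon$ and $K_i$ be given by Lemma 1 for $\theta(x_i)$, $\tau(x_i)$, $\eta$ and the ball $B_i$. Define
$$\zeta_i=\nu_i^\varepsilon-\mu\llcorner B_i-\alpha_i,\qquad\mu^{\eta,\varepsilon}=\mu+\sum_i\zeta_i .$$
By (6), each $\zeta_i$ is closed, and it is supported in $\overline B_i\subset\Omega$. Thus $\mu^{\eta,\varepsilon}\in\mathcal M(\Omega)$, and $\mu^{\eta,\varepsilon}-\mu$ has compact support in $\Omega$.

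*The energy.* In $B_i$ the network $\mu^{\eta,\varepsilon}$ equals $\nu_i^\varepsilon$. Outside $U$ it equals $\mu\llcorner(\Omega\setminus U)-\sum_i\alpha_i$, which has mass at most $\eta+\eta H$. By (3) and (7),
$$F_\varepsilon(\mu^{\eta,\varepsilon})\le F_{\rm hom}(\mu)+3\eta H+c_1\eta(1+H)+\varepsilon\sum_iK_i .$$
The balls and the constants $K_i$ do not depend on $\varepsilon$. Hence, with $C=3H+c_1(1+H)+1$, there is $\varepsilon(\eta)>0$ such that
$$F_\varepsilon(\mu^{\eta,\varepsilon})\le F_{\rm hom}(\mu)+C\eta\qquad\text{for }\varepsilon\le\varepsilon(\eta).\tag{8}$$

*The convergence.* The $\zeta_i$ have disjoint supports, so for $\varepsilon\le\varepsilon(\eta)$ we get from (8)
$$\sum_i\|\zeta_i\|=\|\mu^{\eta,\varepsilon}-\mu\|\le M:=\|\mu\|+\frac{F_{\rm hom}(\mu)+C}{c_0}.$$
Testing $\partial\zeta_i=0$ with the coordinate functions, cut off away from $\overline B_i$, gives $\zeta_i(\mathbb R^n)=0$. Let $f\in C_0(\Omega)$ have modulus of continuity $\omega_f$. Since $r_i<\eta$,
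$$\Big|\int f\,d(\mu^{\eta,\varepsilon}-\mu)\Big|=\Big|\sum_i\int\big(f-f(x_i)\big)\,d\zeta_i\Big|\le M\,\omega_f(\eta).\tag{9}$$

Finally, choose $\eta_j\to0$ so slowly that $\varepsilon_j\le\varepsilon(\eta_j)$ for all large $j$. By (8) and (9), the sequence $\mu_j=\mu^{\eta_j,\varepsilon_j}$ has the required properties. ∎
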